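# Testing $k$-wise independence with aggregated kernel statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution on $\{-1,1\}^d$ is $k$-wise independent if any $k$ of its coordinates are independent fair signs. The known bounds on the number of observations needed to test this property, at total variation distance $\delta$, range from about $d^{k/2}$ to $d^k$. We aggregate a regularized kernel $U$-statistic with a collection of linear statistics, and prove that $d^{k/2}\delta^{-2}+d^{2k/3}(\log d)^{1/3}\delta^{-4/3}$ observations suffice, up to a constant. A matching lower bound settles the problem for every even $k$ when $\delta\le d^{-k/4}(\log d)^{-1/2}$. For pairwise independence at a fixed small distance, we show that the optimal sample size is of order $d$. Finally, we prove a lower bound of order $d^{5k/8-1}$, up to logarithms, for $k\ge10$. For these $k$, the exponent of $d$ is therefore neither $k/2$ nor $k$.

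## 1 Introduction to $k$-wise independence testing

Distributions with limited independence are a basic tool of derandomization, because their support can have as few as $O(d^{\lfloor k/2\rfloor})$ points [3]. The problem of recognizing them from a sample was introduced by Alon, Andoni, Kaufman, Matulef, Rubinfeld and Xie [2]. For fixed $k$, they show that $d^k/\delta^2$ observations suffice up to logarithms, and that $\Omega(d^{(k-1)/2}/\delta)$ are necessary when $k>2$. Rubinfeld and Xie [17] treat other alphabets and marginals. O'Donnell and Zhao [16] remove the logarithms from the upper bound and give the lower bound $\Omega(d/\delta^2)$ for $k=2$. They also reach $d^{k/2}/\delta^2$, up to logarithms, for the easier problem in which only the uniform distribution has to be accepted. To our knowledge, no upper bound better than $d^k/\delta^2$ is available for the original problem, even for $k=2$.

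### 1.1 Minimax tests

Let $\mathcal I_k$ be the set of $k$-wise independent distributions, and let $\operatorname{dist}(P)=\min_{Q\in\mathcal I_k}\mathrm{TV}(P,Q)$. We observe $n$ independent vectors with law $P$ and test $(\mathcal H_0)$: "$P\in\mathcal I_k$". Following [4], the uniform separation rate of an $\alpha$-level test $\Delta_\alpha$ and the minimax rate are
$$\rho(\Delta_\alpha,\beta)=\inf\Big\{\rho>0;\ P^{\otimes n}(\Delta_\alpha=0)\le\beta\text{ whenever }\operatorname{dist}(P)>\rho\Big\},\qquad \rho^*=\inf_{\Delta_\alpha}\rho(\Delta_\alpha,\beta).$$
Both are at most $1$. Let $n^*(\delta)$ be the smallest $n$ for which $\rho^*\le\delta$. For $\delta$ below a constant and $d$ large, Theorems 1 to 4 give the following orders for $n^*(\delta)$.

| Case | Lower bound | Upper bound |
|---|---|---|
| $k=2$, $\delta$ fixed | $d$ | $d$ |
| $k=2$ | $d\,\delta^{-2}$ | $d\,\delta^{-2}\min(\log d,\delta^{-2})$ |
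| $k$ even, $\delta\le d^{-k/4}(\log d)^{-1/2}$ | $d^{k/2}\delta^{-2}$ | $d^{k/2}\delta^{-2}$ |
| $k\ge2$ | $d^{\lfloor k/2\rfloor}\delta^{-2}$ | $d^{k/2}\delta^{-2}+d^{2k/3}(\log d)^{1/3}\delta^{-4/3}$ |
| $k\ge10$, $\delta$ fixed | $d^{5k/8-1}(\log d)^{-k}$ | $d^{2k/3}(\log d)^{1/3}$ |

The lower bound for $k=2$ is the one in [16]. We do not close the gap in every regime. In particular, the exact exponent of $d$ at fixed $\delta$ remains open for $k\ge3$.

### 1.2 Framework and notation

Fix $k\ge2$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $d\ge k$ and $\kappa=\lfloor k/2\rfloor$. The letter $C$ stands for positive constants that depend only on $(k,\alpha,\beta)$, and $U$ is the uniform law on the cube. On matrices, $\|\cdot\|$ is the operator norm. Define
$$\phi(x)=\Big(\prod_{i\in S}x_i\Big)_{1\le|S|\le k}\in\mathbb R^N,\qquad \mu=\mathbb E_P\phi,\qquad \Sigma=\mathbb E_P\phi\phi^\top .$$
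Then $\|\phi(x)\|^2=N\asymp d^k$, and $(\mathcal H_0)$ holds if and only if $\mu=0$.

Linear programming duality, also used in [16], expresses the distance through polynomials.

**Lemma 1.** *We have $\operatorname{dist}(P)=\max_p\{\mathbb E_P\min(p,1)-\mathbb E_Up\}$, where $p$ ranges over the polynomials of degree at most $k$ that are nonnegative on the cube. Every maximizer has the form $p=p_0+\langle v,\phi\rangle$ with $0\le p_0\le1$ and $\|v\|\le e^k$.*

### 1.3 Review on aggregated kernel tests

Our starting point is the analysis of HSIC tests by Albert, Laurent, Marrel and Meynaoui [1], which builds on [9]. They bound the linear part of the variance of a kernel $U$-statistic by the smoothed signal itself. This part is then absorbed by the mean, and only the degenerate part determines the rate. They also use exponential inequalities to aggregate many tests at a logarithmic cost.

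That variance bound relies on a bounded density. The analogue here would be a bound on $\|\Sigma\|$, which fails for null distributions with small support. We restore it with a kernel built from a regularized inverse of the empirical second moment matrix. Such kernels appear in [11, 12], and they extend the flattening of [7].

Regularization creates a second difficulty, since it can hide a departure from $(\mathcal H_0)$ in a heavy-tailed direction. We show that such a departure is always detected by one of a collection of linear statistics, and we aggregate these with the $U$-statistic.

Section 2 studies this test. Section 3 is devoted to pairwise independence and Section 4 to lower bounds. All proofs are in Appendix A.

## 2 Aggregated kernel test of $k$-wise independence

### 2.1 The testing procedure

Let $m=\lfloor n/2\rfloor$, and take disjoint subsamples $X'_1,\dots,X'_m$ and $X_1,\dots,X_m$. Set
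$$L=70\log\frac{4n(N+n)}{\alpha},\qquad \lambda=\max\Big(1,\frac{NL}{m}\Big),\qquad \widehat\Sigma=\frac1m\sum_{i=1}^m\phi(X'_i)\phi(X'_i)^\top .$$
With $B=(\widehat\Sigma+\lambda I)^{-1}$ and $K(x,y)=\phi(x)^\top B\phi(y)$, define
$$\widehat\theta=\frac1{m(m-1)}\sum_{i\ne j}K(X_i,X_j),\qquad \widehat a_i=\frac1m\sum_{j=1}^mK(X'_i,X_j).$$
Given the first subsample $X'$, these are unbiased estimators of $\theta=\mu^\top B\mu$ and $a_i=\phi(X'_i)^\top B\mu$.

If $m<L$, the test $\Delta_\alpha$ never rejects. Otherwise it rejects when
$$\widehat\theta>t_\alpha:=\frac4m\sqrt{\frac N{\lambda\alpha}}\qquad\text{or}\qquad\max_{i\le m}\widehat a_i>\frac14 .$$
It can be computed in time polynomial in $n$ and $N$, and it does not depend on $\delta$ or $\beta$.

**Proposition 1.** *Assume $m\ge L$, and let $\mathcal E=\{\Sigma\preceq2(\widehat\Sigma+\lambda I)\}$. For every $P$, with probability at least $1-\alpha/(4n)$, the event $\mathcal E$ holds and $\max_i|\widehat a_i-a_i|\le1/4$. On $\mathcal E$,*
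$$\operatorname{Var}(\widehat\theta\mid X')\le\frac{8\theta}m+\frac{8N}{\lambda m^2}.\tag{2.1}$$
*In particular, $\Delta_\alpha$ has level $\alpha$ over $\mathcal I_k$.*

Inequality (2.1) is the counterpart of [1, Proposition 4], with $N/\lambda$ in place of the inverse product of the bandwidths.

### 2.2 Control of the second kind error

The next lemma shows that the two kinds of statistics together detect every alternative.

**Lemma 2.** *For every $P$, with probability at least $1-\beta/4$,*
$$\max_ia_i\le\frac12\quad\Longrightarrow\quad\operatorname{dist}(P)\le\sqrt{(1+e^{2k}\lambda)\,\theta}+\frac{e^k\sqrt N}{m\beta}.$$

Combining it with Proposition 1 gives the uniform separation rate.

**Theorem 1.** *For all $n$ and $d$,*
$$\rho(\Delta_\alpha,\beta)^2\le C\left(\frac{d^{k/2}}n+\frac{d^k\sqrt{\log d}}{n^{3/2}}\right).$$

Up to the logarithm, this is the rate for testing the equality of two distributions on $N$ points [6].

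## 3 Tests of pairwise independence

For $k=2$, write $\tilde x=(1,x)\in\{-1,1\}^{d+1}$ and $M(P)=\mathbb E_P\tilde X\tilde X^\top-I$. The following lemma relies on Krivine's rounding [13].

**Lemma 3.** *Let $k=2$. Then $\operatorname{dist}(P)\le2\|M(P)\|$. Moreover, every maximizer in Lemma 1 equals $\tilde x^\top(A_1-A_2)\tilde x$ on the cube, for some $A_1,A_2\succeq0$ with $\operatorname{tr}(A_1+A_2)\le5$.*

The first assertion leads to a spectral test. The second leads to a minimum distance test, which avoids the factor $\log d$ but for which we give no efficient algorithm.

**Theorem 2.** *For $k=2$ and all $n$ and $d$,*
$$\rho^*\le C\min\left\{\Big(\frac{d\log d}n\Big)^{1/2},\ \Big(\frac dn\Big)^{1/4}\right\}.$$

## 4 Lower bounds for the minimax rate

We use the classical Bayesian reduction. From now on $d\ge d_0(k,\alpha,\beta)$. "With high probability" means with probability $1-o(1)$ as $d\to\infty$, uniformly in $n$.

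**Lemma 4.** *Let $P_0$ and $P_1$ be random distributions such that*
$$\mathbb P(P_0\notin\mathcal I_k)+\mathbb P(\operatorname{dist}(P_1)\le\rho)+\mathrm{TV}\big(\mathbb EP_0^{\otimes n},\mathbb EP_1^{\otimes n}\big)<1-\alpha-\beta .$$
*Then $\rho^*\ge\rho$.*

Our priors are built from dual BCH codes, as in [3]. Let $\mathbb F$ be a field of characteristic two with $F$ elements. For $z\in\mathbb F$ and $c\in\mathbb F^\kappa$, put
$$\sigma(z)=(z,z^3,\dots,z^{2\kappa-1}),\qquad e_c(z)=(-1)^{\operatorname{Tr}\langle c,\sigma(z)\rangle}.$$
We use the BCH and Carlitz–Uchiyama bounds [14]:

- **(B1)** The sum of $\sigma(z)$ over a nonempty set of at most $2\kappa$ nonzero elements is nonzero.
- **(B2)** If $c\ne0$, then $|\sum_{z\in\mathbb F}e_c(z)|\le2\kappa\sqrt F$.

### 4.1 Perturbations of a fixed null distribution

**Theorem 3.** *For all $k\ge2$ and all $n$, we have $(\rho^*)^2\ge C^{-1}\min(1,d^\kappa/n)$.*

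Together with Theorem 1, this gives the exact order for even $k$.

**Corollary 1.** *If $k$ is even and $n\ge d^k\log d$, then $\rho^*\asymp d^{k/4}/\sqrt n$, and $\Delta_\alpha$ attains this rate.*

### 4.2 Null distributions with hidden heavy atoms

The second term of Theorem 1 reflects a real cost of the composite null hypothesis. To prove this, we embed in the cube the heavy and light atoms used for two-sample lower bounds in [5, 6, 7]. The obstacle is that randomly placed heavy atoms destroy $k$-wise independence. We build a family of cells whose masses are subject to only $O(d^{3k/4})$ constraints, while a bounded polynomial can correlate with about $d^{k-1}$ random signs attached to them.

Let $k\ge10$, and choose $F\in(2d,4d]$. Set $G=F^\kappa$ and $\ell=\lceil G^{1/k}\log d\rceil$. Let $q$ be the largest power of two with $kq\ell\le d$, and let $H$ be a $q\times q$ Hadamard matrix. A *cell* is an element $\omega=(c,h)$ of $\Omega=\mathbb F^\kappa\times[q]^k$. With $D=|\Omega|$ and $D_1=D/d$,
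$$D_1\asymp\frac{d^{k-1}}{(\log d)^k},\qquad Gq^\kappa\log d\le Cd^{3k/4},\qquad q\le d^{3/5}.\tag{4.1}$$

Index $kq\ell$ of the coordinates by $(b,i,j)\in[k]\times[q]\times[\ell]$, and call $b$ the block. The remaining coordinates will be independent fair signs. Given distinct nonzero elements $z_{bij}\in\mathbb F$, define
$$y(\omega)_{bij}=e_c(z_{bij})H_{h_bi},\qquad \bar x_{cbi}=\frac1\ell\sum_jx_{bij}e_c(z_{bij}),\qquad u_{cb}(x)=\frac1qH(\bar x_{cbi})_{i\le q}\in\mathbb R^q,$$
$$g_\omega(x)=\prod_{b=1}^ku_{cb}(x)_{h_b},\qquad \nu_c(x)=\prod_{b=1}^k\|u_{cb}(x)\| .$$
Each $g_\omega$ is multilinear and homogeneous of degree $k$, and $g_\omega(y(\omega))=1$.

**Lemma 5.** *The $z_{bij}$ can be chosen so that, for every $x$ in the cube,*
$$\sum_\omega g_\omega(x)^2\le C\qquad\text{and}\qquad\sum_{c:\ \nu_c(x)>1/d}\nu_c(x)\le C .$$

We fix such a choice.

**Lemma 6.** *Let the $\xi_\omega$ be i.i.d. and symmetric, with values in $\{-1,0,1\}$ and $\mathbb P(\xi_\omega\ne0)\le1/d$. With high probability, $g=\sum_\omega\xi_\omega g_\omega$ satisfies $|g|\le C$ on the whole cube.*

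We now define the priors. Let $R=2n+6kGq^\kappa\log d$, and assume $\vartheta:=R/D_1\le1/2$. Each cell is independently *active* with probability $1/d$. An active cell is *heavy* with probability $\vartheta$, and *light* otherwise. Light cells receive independent fair signs $\xi_\omega$, and $\xi_\omega=0$ elsewhere. Put
$$f=d\,\big(\mathbf 1_{\rm active}+\vartheta^{-1}\mathbf 1_{\rm heavy}\big).$$

For $T\subset[k]$ with $|T|\le\kappa$, let $E_T$ average a function on $\Omega$ over the *fibres* of the map $\omega\mapsto(c,h_T)$. Let
$$\Pi=\sum_{|S|\le\kappa}\ \sum_{T\subset S}(-1)^{|S\setminus T|}E_T=\sum_{|T|\le\kappa}w_TE_T .$$
This is a truncated Hoeffding decomposition, so $E_T\Pi=E_T$. Also $\sum_T|w_T|\le3^k$. For $\gamma=3^{-k}/8$ and $\epsilon\in[0,1]$, define on $\Omega\times\{-1,1\}$
$$\pi_\epsilon(\omega,\tau)=f_0(\omega)+\gamma f(\omega)+\gamma\epsilon d\,\xi_\omega\tau,\qquad f_0=\max\big(\tfrac12,\,1-\gamma\Pi f\big).$$

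Let $\mathcal G$ be the event that $E_Tf\le4$ everywhere, for all $|T|\le\kappa$. On $\mathcal G$ we have $|\gamma\Pi f|\le1/2$, so $\pi_0=1+\gamma(f-\Pi f)$. Hence $\pi_\epsilon$ is a probability density with respect to the uniform law.

On $\mathcal G$, define $P_\epsilon$ by drawing $(\omega,\tau)$ from $\pi_\epsilon$ and multiplying the $k$ blocks of $y(\omega)$ by uniform signs conditioned to have product $\tau$. Off $\mathcal G$, set $P_\epsilon=U$.

**Proposition 2.** *With high probability, $\mathcal G$ holds, $P_0\in\mathcal I_k$ and $\operatorname{dist}(P_\epsilon)\ge\epsilon/C$.*

**Proposition 3.** *If $n\ge d$, then*
$$\mathrm{TV}\big(\mathbb EP_0^{\otimes n},\mathbb EP_\epsilon^{\otimes n}\big)\le o(1)+\sqrt{\exp(Rn^2\epsilon^4/D_1^2)-1}.$$

These two propositions lead to our last result.

**Theorem 4.** *For $k\ge10$ and all $n$,*
$$(\rho^*)^2\ge\frac1C\min\left\{1,\ \frac{d^{k-1}(\log d)^{-k}}{n\sqrt{n+d^{3k/4}}}\right\}.$$

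Thus, for $k\ge10$ and $n\ge d^{3k/4}$, the bound of Theorem 1 is sharp up to a factor $d(\log d)^{k+1}$.

## Appendix A. Proofs

We use two inequalities from [18], for independent symmetric random matrices $Z_i$ of size $r$.

- *Matrix Chernoff.* If $0\preceq Z_i\preceq bI$ and $\sum\mathbb EZ_i=I$, then $\mathbb P(\lambda_{\min}(\sum Z_i)\le1/2)\le re^{-1/(8b)}$.
- *Matrix Bernstein.* If $\mathbb EZ_i=0$, $\|Z_i\|\le b$ and $\|\sum\mathbb EZ_i^2\|\le V$, then $\mathbb P(\|\sum Z_i\|>t)\le2r\exp(-t^2/(2V+2bt/3))$.

### A.1 Proof of Lemma 1

The number $1-\operatorname{dist}(P)$ is the largest mass of a measure $0\le\nu\le P$ such that $\nu+\nu'\in\mathcal I_k$ for some $\nu'\ge0$. The last constraint says that $\int p\,\mathrm d(\nu+\nu')=\mathbb E_Up$ for every $p$ of degree at most $k$. The Lagrangian of this feasible linear program is
$$\int(1-p)\,\mathrm d\nu-\int p\,\mathrm d\nu'+\mathbb E_Up .$$
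Its supremum over $(\nu,\nu')$ is finite exactly when $p\ge0$, and then equals $\mathbb E_P(1-p)_++\mathbb E_Up$. Strong duality gives the formula.

Since the maximum is nonnegative, a maximizer has $p_0=\mathbb E_Up\le1$. Finally, polynomials of degree at most $k$ satisfy $\|p\|_{L^2(U)}\le e^k\|p\|_{L^1(U)}$ [15, Theorem 9.22], so $\|v\|\le e^k$. ∎

### A.2 Proof of Proposition 1

Apply the matrix Chernoff inequality to
$$Z_i=\frac1m(\Sigma+\lambda I)^{-1/2}\big(\phi(X_i')\phi(X_i')^\top+\lambda I\big)(\Sigma+\lambda I)^{-1/2}.$$
Their norms are at most $(N/\lambda+1)/m\le2/L$. Hence $\mathbb P(\mathcal E^c)\le Ne^{-L/16}$.

Now condition on $X'$ and assume $\mathcal E$, so that $B\Sigma B\preceq2B$. We have $|K|\le N/\lambda\le m/L$ and $\mathbb EK(x,X_1)^2\le2K(x,x)\le2m/L$. The scalar Bernstein inequality gives $\mathbb P(|\widehat a_i-a_i|>1/4)\le2e^{-L/70}$. The total failure probability is at most $(N+2m)e^{-L/70}\le\alpha/(4n)$.

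Hoeffding's variance formula gives
$$\operatorname{Var}(\widehat\theta\mid X')\le\frac4m\,\mu^\top B\Sigma B\mu+\frac2{m(m-1)}\operatorname{tr}(B\Sigma B\Sigma).$$
The quadratic form is at most $2\theta$, and the trace is at most $2\operatorname{tr}(B\Sigma)\le2N/\lambda$. This proves (2.1).

Under $(\mathcal H_0)$, $\theta$ and all the $a_i$ vanish. By Chebyshev's inequality, the probability of rejection is at most $\alpha/2+\alpha/(4n)$. ∎

### A.3 Proof of Lemma 2

Fix a maximizer $p=p_0+\langle v,\phi\rangle$ in Lemma 1. It does not depend on the sample. Let $s=\mathbb E_P(p-1)_+$, and let $\widehat s$ be the corresponding mean over $X'$. Since $(p-1)_+\le e^k\sqrt N$, we have $\operatorname{Var}\widehat s\le e^k\sqrt N\,s/m$. With probability at least $1-\beta/4$,
$$\widehat s\le s+2\sqrt{\frac{e^k\sqrt N\,s}{m\beta}}\le2s+\frac{e^k\sqrt N}{m\beta}.\tag{A.1}$$

Put $w=B\mu$. By the definition of $B$,
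$$\mu=\frac1m\sum_ia_i\phi(X'_i)+\lambda w,\qquad\theta=\frac1m\sum_ia_i^2+\lambda\|w\|^2 .$$
Lemma 1 gives $\operatorname{dist}(P)+s=\langle v,\mu\rangle$. Moreover, $\langle v,\phi\rangle$ is the sum of $(p-1)_+$ and of $\min(p,1)-p_0\in[-1,1]$. If all $a_i\le1/2$, it follows that
$$\operatorname{dist}(P)+s\le\frac{\widehat s}2+\frac1m\sum_i|a_i|+\lambda e^k\|w\|\le\frac{\widehat s}2+\sqrt{(1+e^{2k}\lambda)\theta},$$
by the Cauchy–Schwarz inequality. We conclude with (A.1). ∎

### A.4 Proof of Theorem 1

If $m<L$ or $n<1/\beta$, then $n\le C\log N$ and the claim follows from $\rho\le1$. Assume otherwise, so that $1\le\lambda\le N$.

On $\mathcal E$, inequality (2.1) gives
$$\sqrt{\frac{2\operatorname{Var}(\widehat\theta\mid X')}\beta}\le\frac\theta2+\frac8{m\beta}+\frac4m\sqrt{\frac N{\lambda\beta}} .$$
Hence there is $\theta_*=C\sqrt{N/\lambda}/m$ such that $\mathbb P(\widehat\theta\le t_\alpha\mid X')\le\beta/2$ on $\mathcal E\cap\{\theta>\theta_*\}$.

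Let $r^2=\sqrt{N\lambda}/m$, and suppose $\operatorname{dist}(P)>C(r+r^2)$ with $C$ large. On the event of Lemma 2, either $\theta>\theta_*$ or some $a_i>1/2$. In the second case, the test rejects on the event of Proposition 1. The second kind error is therefore at most $\beta/4+\alpha/(4n)+\beta/2\le\beta$.

Since $\rho\le1$, we obtain $\rho^2\le C\sqrt{N\lambda}/m$. If $n\le N^2$, then $\lambda\le1+CN(\log d)/n$. If $n>N^2$, then $\lambda\le C$. ∎

### A.5 Proof of Lemma 3

We first show that every symmetric $A$ with zero diagonal and $\|A\|\le1/2$ equals $M(Q)$ for some distribution $Q$. Let $\Gamma=I+\sin(\pi A/2)$, with the sine taken entrywise. The operator norm is submultiplicative for entrywise products, so $\|\Gamma-I\|\le\sinh(\pi/4)<1$.

Draw $(Z_0,\dots,Z_d)\sim\mathcal N(0,\Gamma)$, and let $Q$ be the law of $(\operatorname{sign}(Z_0Z_i))_{1\le i\le d}$. The identity $\mathbb E\operatorname{sign}(Z_iZ_j)=\frac2\pi\arcsin\Gamma_{ij}$ gives $M(Q)=A$.

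If $t=2\|M(P)\|>0$, take $A=-M(P)/t$. Then $(P+tQ)/(1+t)\in\mathcal I_2$, so $\operatorname{dist}(P)\le t$.

Next write a maximizer as $p=p_0+\tilde x^\top W\tilde x$, with $W$ symmetric and of zero diagonal. Since $\mathbb E_Qp\ge0$ for all the distributions $Q$ above, $|\operatorname{tr}(WA)|\le2\|A\|$ for every symmetric $A$ with zero diagonal. By the Hahn–Banach theorem, there is a diagonal $\Lambda$ such that $W+\Lambda$ has nuclear norm at most $2$. In particular $|\operatorname{tr}\Lambda|\le2$. On the cube,
$$p=(p_0-\operatorname{tr}\Lambda)\tilde x_0^2+\tilde x^\top(W+\Lambda)\tilde x .$$
This quadratic form has nuclear norm at most $5$. We take its positive and negative parts as $A_1$ and $A_2$. ∎

### A.6 Proof of Theorem 2

**First bound.** Let $\widehat M$ be the empirical version of $M=M(P)$, and let $t^2=3d\log(2(d+1)/\alpha)/n$. We may assume $t\le1$. Reject when $\|\widehat M\|>t$.

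Under $(\mathcal H_0)$, the matrix $Z=\tilde X\tilde X^\top-I$ is centered, with $\|Z\|\le d$ and $\mathbb EZ^2=dI$. The matrix Bernstein inequality shows that the level is at most $\alpha$.

Under an alternative, take a unit vector $v$ with $|v^\top Mv|=\|M\|$. Then $\operatorname{Var}(v^\top\widehat Mv)\le(d+1)(1+\|M\|)/n$. By Chebyshev's inequality, the second kind error is at most $\beta$ once $\|M\|\ge Ct$. Lemma 3 gives $\rho^*\le Ct$.

**Second bound.** We may assume $n\ge d$. Let $r=\lceil\sqrt{n/d}\rceil$, and let $\mathcal F$ be the set of functions
$$\sum_{j\le r}\big(\langle v_j,\tilde x\rangle^2-\langle v'_j,\tilde x\rangle^2\big),\qquad v_j,v'_j\in\mathbb R^{d+1}.$$
Let $\|P-Q\|_{\mathcal F}$ be the largest discrepancy between $P$ and $Q$ on a superlevel set of such a function.

These sets are defined by one inequality of degree two in $O(rd)$ real parameters, so their VC dimension is $O(rd)$ [10]. The standard uniform deviation bound then gives $\mathbb E\|\widehat P_n-P\|_{\mathcal F}\le\eta:=C\sqrt{rd/n}$ for the empirical measure $\widehat P_n$.

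Reject when $\inf_{Q\in\mathcal I_2}\|\widehat P_n-Q\|_{\mathcal F}>\eta/\alpha$. By Markov's inequality and the triangle inequality, it suffices to prove that, for every $Q\in\mathcal I_2$,
$$\operatorname{dist}(P)\le3\|P-Q\|_{\mathcal F}+15\zeta,\qquad\zeta=\sqrt{2/r}.\tag{A.2}$$

We use Maurey's sampling argument. Take $p,A_1,A_2$ from Lemma 3, and put $s(x)=\tilde x^\top(A_1+A_2)\tilde x$, so that $\mathbb E_Qs\le5$. Form a random $p_r\in\mathcal F$ from independent $v_j\sim\mathcal N(0,A_1/r)$ and $v'_j\sim\mathcal N(0,A_2/r)$. Then $\mathbb E|p_r(x)-p(x)|\le\zeta s(x)$.

Write $[\cdot]$ for clipping to $[0,1]$, let $v\sim\mathcal N(0,A_1+A_2)$, and define
$$\psi_1(x)=\mathbb E\,[p_r(x)],\qquad\psi_2(x)=\mathbb E\,[\zeta\langle v,\tilde x\rangle^2].$$
Since $\mathbb E\min(1,Z^2)>1/2$ for a standard normal $Z$,
$$|\min(p,1)-\psi_1|\le\min(1,\zeta s)\le2\psi_2\le2\zeta s .$$
The expectations of each $\psi_i$ under $P$ and $Q$ differ by at most $\|P-Q\|_{\mathcal F}$. Hence
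$$\mathbb E_P\min(p,1)\le\mathbb E_Q(\psi_1+2\psi_2)+3\|P-Q\|_{\mathcal F}\le\mathbb E_Qp+15\zeta+3\|P-Q\|_{\mathcal F}.$$
As $\mathbb E_Qp=\mathbb E_Up$, this is (A.2). ∎

### A.7 Proofs of Lemma 4 and Theorem 3

Consider an $\alpha$-level test with second kind error at most $\beta$ beyond distance $\rho$. Under the first mixture, it rejects with probability at most $\alpha+\mathbb P(P_0\notin\mathcal I_k)$. Under the second, it rejects with probability at least $1-\beta-\mathbb P(\operatorname{dist}(P_1)\le\rho)$. This contradicts the assumption of Lemma 4, which is thus proved.

For Theorem 3, let $F$ be the largest power of two with $2(F-1)\le d$. Let $Q$ be the law of $(\zeta e_c(z))_{z\ne0}$, where $c$ is uniform and $\zeta$ is an independent fair sign. The sign $\zeta$ cancels the monomials of odd degree, and (B1) cancels those of even degree at most $k$. So $Q$ is $k$-wise independent. Let $P_0=Q\otimes Q$, completed with independent fair signs, and write $(y,y')$ for the two factors.

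The $M=\binom{F-1}{\kappa}\asymp d^\kappa$ monomials of degree $\kappa$ are centered and orthonormal in $L^2(Q)$. The support of $Q$ has at most $2F^\kappa\le CM$ points. Let $u$ be a combination of these monomials with independent $\mathcal N(0,1/M)$ coefficients, so that each $u(y)$ is standard normal.

Šidák's inequality states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. For a large constant $A$, the symmetric convex event $\mathcal C=\{|u|\le A\text{ on }\operatorname{supp}Q\}$ therefore has probability at least $e^{-M/32}$. Conditionally on $\mathcal C$, two properties hold.

1. We have $\|u\|^2>1/2$ with probability at least $1-e^{-M/32}$, because $\mathbb P(\chi^2_M\le M/2)\le e^{-M/16}$.
2. We have $\mathbb Ee^{\langle w,u\rangle}\le e^{\|w\|^2/(2M)}$ for all $w$. This follows by completing the square, since a translation cannot increase the Gaussian measure of a symmetric convex set (Anderson's inequality).

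Draw $u$ and $v$ independently from this conditional law. For $\epsilon\le A^{-2}$, let $P_1$ have density $1+\epsilon u(y)v(y')$ with respect to $P_0$.

The polynomial $p=(u(y)+v(y'))^2/(4A^2)$ is nonnegative, has degree at most $k$, and is at most $1$ on the support of $P_0$. By Lemma 1 and property 1, with high probability,
$$\operatorname{dist}(P_1)\ge\mathbb E_{P_1}p-\mathbb E_{P_0}p=\frac{\epsilon\|u\|^2\|v\|^2}{2A^2}>\frac\epsilon{8A^2}.$$

Let $(u',v')$ be an independent copy of $(u,v)$. By property 2, the independent variables $\langle u,u'\rangle$ and $\langle v,v'\rangle$ are sub-Gaussian with variance proxy $A^2/M$. The second moment of the likelihood ratio is thus at most
$$\mathbb E\exp\big(n\epsilon^2\langle u,u'\rangle\langle v,v'\rangle\big)\le\big(1-n^2\epsilon^4A^4/M^2\big)^{-1/2}.$$
Take $\epsilon^2$ to be a small multiple of $\min(1,M/n)$, and apply Lemma 4. ∎

### A.8 Proof of Lemma 5

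Let $\eta=d^{-2/k}/2$. We first show that a uniformly random injection $(b,i,j)\mapsto z_{bij}$ has, with high probability, the following two properties.

1. For all $i_1,\dots,i_k$ and all $s\in\mathbb F^\kappa$, the number $Y$ of tuples $(j_1,\dots,j_k)$ with $\sum_b\sigma(z_{bi_bj_b})=s$ is at most $C\ell^k/G$.
2. For all $b,i$ and all $c\ne0$, we have $|\ell^{-1}\sum_je_c(z_{bij})|\le\eta$.

For property 1, let $t=\lceil\log d\rceil$. Expand $Y^t$ and reveal its $t$ tuples in turn. Given the previous tuples, at most $2^kt^{k-r}\ell^r$ tuples contain exactly $r$ new positions.

By (B1), the sum of $\sigma$ over a set of at most $\kappa$ nonzero elements determines that set. At least $F/2$ values are available at each position. So a tuple with $r$ new positions satisfies the equation with conditional probability at most $CF^{-\min(r,\kappa)}$. Hence
$$(\mathbb EY^t)^{1/t}\le C\sum_{r=0}^kt^{k-r}\ell^rF^{-\min(r,\kappa)}\le C\big(t^k+\ell^k/G\big)\le C\ell^k/G,$$
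where we used $t\le\ell\le F$. Markov's inequality and a union bound over $Gq^k\le d^k$ choices give property 1.

For property 2, the mean of the average is $O(d^{-1/2})\le\eta/2$ by (B2). Hoeffding's inequality for sampling without replacement bounds each failure probability by $2e^{-\ell\eta^2/8}$. Since $\ell\eta^2\ge d^{(\kappa-4)/k}/4$ and $\kappa\ge5$, a union bound applies.

Now fix $x$. Orthogonality of $H$ gives $\|u_{cb}\|^2=q^{-1}\sum_i\bar x_{cbi}^2$, and so
$$\sum_\omega g_\omega^2=q^{-k}\sum_{i_1,\dots,i_k}\ \sum_c\ \prod_b\bar x_{cbi_b}^2 .$$
For fixed $(i_b)$, expand $\prod_b\bar x_{cbi_b}=\sum_s\psi(s)(-1)^{\operatorname{Tr}\langle c,s\rangle}$. Here $\sum|\psi|\le1$, and $\max|\psi|\le C/G$ by property 1. By Parseval's identity, the sum over $c$ equals $G\sum\psi^2\le C$. This proves the first bound.

Let $r_c=(kq)^{-1}\sum_{b,i}\bar x_{cbi}^2$. The arithmetic-geometric mean inequality gives $\nu_c\le r_c^{k/2}$. Fix $(b,i)$ and take any $t$ distinct values of $c$. By property 2, the unit vectors $\ell^{-1/2}(e_c(z_{bij}))_j$ have a Gram matrix of norm at most $1+t\eta$. Averaging over $(b,i)$ shows that the corresponding $r_c$ sum to at most $1+t\eta$.

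The $t$-th largest $r_c$ is thus at most $1/t+\eta$. If it corresponds to $\nu_c>1/d$, then it exceeds $2\eta$, and is therefore at most $2/t$. The second sum in the lemma is at most $\sum_{t\ge1}(2/t)^{k/2}\le C$. ∎

### A.9 Proof of Lemma 6

Define the multilinear forms $T_c(v_1,\dots,v_k)=\sum_h\xi_{(c,h)}\prod_b(v_b)_{h_b}$ on $(\mathbb R^q)^k$. We first prove, in the spirit of [8], that with high probability
$$|T_c(v_1,\dots,v_k)|\le C\prod_b\|v_b\|\qquad\text{for all }c\text{ and all }v_1,\dots,v_k.\tag{A.3}$$

**Sign vectors.** Suppose $v_b\in\{-1,0,1\}^q$ has support $A_b$ of size $s_b$. Up to $k!$ orderings, we may assume $s_1\ge\dots\ge s_k\ge1$. Let $Z$ be the number of nonzero $\xi_{(c,h)}$ with $h\in[q]\times A_2\times\dots\times A_k$. By (4.1), $\mathbb EZ\le d^{-2/5}s_2\cdots s_k$. With $t=d^{-1/5}s_2\cdots s_k+40ks_2$,
$$\mathbb P(Z\ge t)\le(e\,\mathbb EZ/t)^t\le d^{-4ks_2}.$$
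For given $s_2$, there are at most $d^{3ks_2}$ choices of $c$, of the ordering and of $A_2,\dots,A_k$. So $Z\le t$ holds for all of them with high probability.

Now condition on the nonzero positions. For given $s_1$, there are at most $d^{2ks_1}$ choices of $(c,v_1,\dots,v_k)$. Hoeffding's inequality and a union bound give $|T_c|\le\min\{Z,C\sqrt{Zs_1\log d}\}$ for all of them, with high probability. Considering which of the two terms of $t$ is larger, we get
$$|T_c(v_1,\dots,v_k)|\le C\Big(d^{-1/10}\sqrt{s_1\cdots s_k\log d}+s_2\Big).\tag{A.4}$$
By multilinearity, (A.4) extends to vectors in $[-1,1]^q$ with supports of size at most $s_b$.

**Unit vectors.** Sort the entries of a unit vector $v_b$ by decreasing modulus, and group the ranks in $[2^j,2^{j+1})$. This gives
$$v_b=\sum_j\beta_{bj}2^{-j/2}v_{bj},\qquad\|v_{bj}\|_\infty\le1,\qquad|\operatorname{supp}v_{bj}|\le2^j,\qquad\sum_j\beta_{bj}^2\le2,$$
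with $O(\log d)$ terms and $\beta_{bj}\ge0$. The first term of (A.4) contributes $O(d^{-1/10}(\log d)^{k+1})$ in total. For each ordering, the second contributes at most
$$C\sum_{j_1\ge\dots\ge j_k}\beta_{1j_1}\beta_{2j_2}\,2^{-(j_1-j_2)/2}\,2^{-(j_3+\dots+j_k)/2}\le C,$$
by the Cauchy–Schwarz inequality for each value of $j_1-j_2$. This proves (A.3).

**Conclusion.** We have $g(x)=\sum_cT_c(u_{c1}(x),\dots,u_{ck}(x))$. By (A.3) and Lemma 5, the values of $c$ with $\nu_c(x)>1/d$ contribute at most $C$.

For fixed $x$, the remaining terms $\xi_\omega g_\omega(x)$ are independent, centered and bounded by $1/d$. Their total variance is at most $C/d$ by Lemma 5. By Bernstein's inequality, their sum exceeds a large constant in modulus with probability at most $2e^{-d}$. A union bound over the $2^d$ points ends the proof. ∎

### A.10 Proof of Proposition 2

The variables $f(\omega)$ are independent, have mean $2$, and lie in $[0,2D/R]$. Every fibre $J$ satisfies
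$$R|J|/D\ge R/(Gq^\kappa)\ge6k\log d.\tag{A.5}$$
By Chernoff's bound, the average of $f$ over $J$ exceeds $4$ with probability at most $d^{-2k}$. There are at most $2^kGq^\kappa$ fibres, so $\mathcal G$ holds with high probability.

**The null distribution.** Under $P_0$, the block signs are fair, independent, and independent of $\omega$. A monomial therefore has mean zero if it has odd degree in some block or contains a remaining coordinate.

Any other nonconstant monomial of degree at most $k$ has degree at most $2\kappa$ and involves a set $T$ of at most $\kappa$ blocks. Since $E_T\pi_0=1$, the pair $(c,h_T)$ is uniform. Averaging over $c$ gives zero by (B1). Thus $P_0\in\mathcal I_k$.

**The alternative.** Changing the block signs multiplies $g$ by $\tau$. Hence
$$\mathbb E_{P_\epsilon}g=\frac{\gamma\epsilon}{D_1}\sum_{\omega,\omega'}\xi_\omega\xi_{\omega'}\,g_{\omega'}(y(\omega)).$$
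The diagonal part of the sum is the number of light cells, which exceeds $D_1/3$ with high probability. The other part is centered, with variance at most $CD/d^2\le CD_1$ by Lemma 5. So $\mathbb E_{P_\epsilon}g\ge\gamma\epsilon/4$ with high probability.

The polynomial $g$ has mean zero under every element of $\mathcal I_k$. Lemma 6 then gives $\operatorname{dist}(P_\epsilon)\ge\mathbb E_{P_\epsilon}g/(2\|g\|_\infty)\ge\epsilon/C$. ∎

### A.11 Proof of Proposition 3

Consider a Poisson process on $\Omega\times\{-1,1\}$ with intensity $2n\pi_\epsilon$ with respect to the uniform law. It is defined whether or not $\mathcal G$ holds. With high probability, $\mathcal G$ holds and the process has at least $n$ points, from which an $n$-sample of $P_\epsilon$ can be generated. Up to $o(1)$, it suffices to compare the two Poisson mixtures.

Split the process into a background with intensity $2nf_0$ and the remaining foreground, and reveal this split. Let $\mathcal D$ consist of the active set, the background counts and the foreground counts $N_\omega$ of all cells. The joint law of $\mathcal D$ and of the cell types does not depend on $\epsilon$.

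In a light cell, $N_\omega$ has mean $\lambda_0=2n\gamma/D_1$. In a heavy cell, it has mean $\lambda_0(1+1/\vartheta)$. Note that $\lambda_0/\vartheta=2n\gamma/R\le1$.

**The background says little about any one cell.** Let $\mathcal B$ be the event that every fibre $J$ contains at most $3R|J|/D$ background points. On $\mathcal G$ we have $f_0\le3/2$, so the expected count is at most half of this bound. By (A.5) and Chernoff's bound, $\mathcal B$ holds with high probability.

Turning one light cell $\omega$ into a heavy one adds $D/R$ to $f(\omega)$. Whatever the other types are, this changes $f_0$ by at most
$$\gamma\sum_T|w_T|\frac{D}{R|J_T|}\mathbf 1_{J_T},$$
where $J_T$ is the fibre of $(c,h_T)$ that contains $\omega$. Since $f_0\ge1/2$, on $\mathcal B$ the log-likelihood of the background changes by at most $\gamma3^k(6+2n/R)\le1$.

Consequently, on $\mathcal B$, given $\mathcal D$ and the types of all other cells, the odds of heavy against light for an active cell are at least $e^{-2}\vartheta^{1-N_\omega}$. Let $\mathcal L$ be the set of light cells. By successive conditioning, for every set $S$ of cells with $N_\omega\ge2$,
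$$\mathbb P(S\subset\mathcal L\mid\mathcal D)\le(8\vartheta)^{|S|}\qquad\text{on }\mathcal B.\tag{A.6}$$

**Second moment.** Given $\mathcal D$, all marks $\tau$ are independent fair signs when $\epsilon=0$. When $\epsilon>0$, the foreground marks of a light cell have mean $\epsilon\xi_\omega$, and the other marks remain fair. Let $\Lambda$ be the conditional likelihood ratio of the marks. If $\mathcal L'$ is a conditionally independent copy of $\mathcal L$ given $\mathcal D$, then
$$\mathbb E_0[\Lambda^2\mid\mathcal D]=\mathbb E\Big[\prod_{\omega\in\mathcal L\cap\mathcal L'}\big(1+\psi(N_\omega)\big)\Bigm|\mathcal D\Big],\qquad\psi(j)=\frac{(1+\epsilon^2)^j+(1-\epsilon^2)^j}2-1 .$$
The function $\psi$ is nonnegative and vanishes at $0$ and $1$. Expand the product and apply (A.6) to $\mathcal L'$. Then drop the indicator of $\mathcal B$ and use the independence across cells of the types and foreground counts. This gives
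$$\mathbb E_0\big[\mathbf 1_{\mathcal B}(\Lambda-1)^2\big]\le\mathbb E\prod_{\omega\in\mathcal L}\big(1+8\vartheta\psi(N_\omega)\big)-1\le\exp\big(8\vartheta D_1(\cosh(\lambda_0\epsilon^2)-1)\big)-1 .$$
The exponent is at most $8R\lambda_0^2\epsilon^4\le Rn^2\epsilon^4/D_1^2$. The total variation distance is at most $\mathbb P(\mathcal B^c)+\mathbb E_0[\mathbf 1_{\mathcal B}|\Lambda-1|]$, and the Cauchy–Schwarz inequality concludes. ∎

### A.12 Proof of Theorem 4

The rate $\rho^*$ is nonincreasing in $n$, and the minimum in the statement equals $1$ at $n=d$. So we may assume $n\ge d$.

If $R\le D_1/2$, take $\epsilon^2$ to be a small multiple of $\min\{1,D_1/(n\sqrt R)\}$. Propositions 2 and 3 and Lemma 4 give $\rho^*\ge\epsilon/C$. By (4.1), $R\le C(n+d^{3k/4})$, and the claim follows.

If $R>D_1/2$, then $n\ge D_1/8$ by (4.1). Hence $D_1/n^{3/2}\le3\sqrt{D_1}/n\le Cd^\kappa/n$, and the claim follows from Theorem 3. ∎
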